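\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\def\ve{{\bf e}} \def\vg{{\bf g}} \def\vm{{\bf m}} \def\vw{{\bf w}}
\def\vy{{\bf y}} \def\vz{{\bf z}}
\def\vA{{\bf A}} \def\vD{{\bf D}} \def\vI{{\bf I}}

\begin{document}

\title[Neighborly embeddings in the optimal dimension]{A null space analysis of neighborly embeddings in the optimal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An embedding into Euclidean space is $k$-neighborly if any $k$ points of the image are cut out by a supporting hyperplane. The moment curve has this property in dimension $2k$. How many dimensions does an $n$-dimensional space need? Perles asked this for manifolds in 1982, and Kalai and Wigderson gave the upper bound $2k(k-1)n$ for $\R^n$.
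We prove that every separable metric space of dimension $n$ has a $k$-neighborly embedding in $\R^{2k(n+1)}$, and that this number cannot be lowered for any $k$ and $n$. The bound also has the correct leading term for manifolds: for the worst connected $n$-manifold as $n\to\infty$, and for $\R^n$ as $k,n\to\infty$ with $n$ a power of two. The embedding is built by appending coherent columns to a dictionary one at a time, with perturbations that cost no sparsity.
\end{abstract}
\maketitle

\section{Introduction}
Super-resolution of positive sources is the problem of recovering a nonnegative measure $\mu_0$ with at most $k$ atoms on a space $X$ from the linear measurements
\begin{equation}\label{equ_meas}
\vA_\Phi\mu_0=\Big(\mu_0(X),\ \int_X\Phi\,d\mu_0\Big)\in\R^{N+1},
\end{equation}
where $\Phi:X\to\R^N$ is continuous. The atoms may be arbitrarily close, so the vectors $(1,\Phi(x))$ form a dictionary of arbitrarily high coherence. The usual way to certify recovery is to exhibit a supporting hyperplane. An embedding $\Phi:X\to\R^N$ is called \emph{$k$-neighborly} if for every $P\subset X$ with $1\le|P|\le k$ there is an affine function $\ell$ on $\R^N$ such that
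\begin{equation}\label{equ_neigh}
\ell(\Phi(x))=0\ \text{ for } x\in P,\qquad \ell(\Phi(x))>0\ \text{ for } x\in X\setminus P.
\end{equation}
For infinite $X$ it is equivalent to ask this only for $|P|=k$, since two such functions can be added. The link between neighborliness and sparse nonnegative recovery is due to Donoho and Tanner \cite{DT}; see \cite{SRR} for sources on a line.

When $X=\R$, the moment curve $t\mapsto(t,t^2,\dots,t^{2k})$ is $k$-neighborly because of the polynomials $\prod_{p\in P}(t-p)^2$, and the dimension $2k$ is optimal. In 1982 Perles asked for the smallest dimension $d(k,n)$ of a Euclidean space that contains a $k$-neighborly $n$-dimensional manifold, see \cite{KW}. A companion quantity, considered in \cite{V}, is the smallest dimension $\delta(k,n)$ that works for every connected $n$-manifold. A dimension count gives $d(k,n)\ge k(n+1)$.

The work of Kalai and Wigderson \cite{KW} proves $d(k,n)\le 2k(k-1)n$ for $k\ge2$. To our knowledge this is the best published general upper bound. Leroux and Rademacher \cite{LR} restate the problem as open, and study a relaxation in which only generic $k$-tuples have to be cut out.

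The work of Vassiliev \cite{V} gives lower bounds of size about $2kn-n$, for smooth embeddings that stay neighborly under perturbation. There is also a long line of work on the weaker requirement that any $r$ points have linearly independent images. For that problem Chisholm \cite{Ch} and Handel \cite{H} prove lower bounds, and \cite{BJJM} constructs such maps from $\R^n$ to $\R^{(n+1)(r-1)}$. These constructions do not provide supporting hyperplanes.

Our construction has a parallel in the analysis of $\ell_1$-synthesis by Chen, Wang and Wang \cite{CWW}. Their idea is to impose the null space property only modulo the kernel of the dictionary, so that the signal is recovered even if its coefficients are not. They show that this property survives when a repeated column is appended to the dictionary. It also survives, at the price of one unit of sparsity, when the average of two columns is appended \cite[Proposition 4.4]{CWW}. On the other hand, an arbitrarily small perturbation of the new column can destroy it \cite[Example 7.1]{CWW}.

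This paper applies two similar operations infinitely many times, which is enough to generate any compact $n$-dimensional metric space. Two difficulties have to be overcome. Each new column must be perturbed, or else only the signal would be recovered. Also, no sparsity can be spent on any of the steps.

\subsection{Overview and main results}
The first main result is an exact analogue of the Menger--N\"obeling embedding theorem. For all $k,n\ge1$, the smallest $N$ such that every separable metric space of dimension at most $n$ has a $k$-neighborly embedding in $\R^N$ is
\begin{equation}\label{equ_main}
N=2k(n+1).
\end{equation}
The answer is the same for compact polyhedra. As for the moment curve, one embedding serves all orders up to $k$: its first $2j(n+1)$ coordinates are $j$-neighborly for every $j\le k$. Section~\ref{sec_basic} records the null space property of a neighborly embedding, and Section~\ref{sec_why} derives the lower bound from it. Section~\ref{sec_adm} introduces the condition that is preserved when a column is appended. Section~\ref{sec_emb} passes to the limit and proves the upper bound, Theorem~\ref{thm_main}.

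The second main result concerns Perles' problem. Let $\alpha(r)$ be the number of ones in the binary expansion of $r$. Section~\ref{sec_man} shows that
\begin{align*}
2kn-k(\alpha(n)-1)&\le\delta(k,n)\le 2kn+2k &&\text{for all } n,\\
2kn-(n-1)\alpha(k)&\le d(k,n)\le 2kn+2k &&\text{for } n \text{ a power of } 2.
\end{align*}
The upper bounds are the new part, and the lower bounds follow from known obstructions. The upper bound on $d(k,n)$ holds for all $n$, and improves that of \cite{KW} whenever $k\ge3$ and $n\ge2$.

We do not determine $d(k,n)$ or $\delta(k,n)$ exactly. Our embeddings can be taken bi-Lipschitz on polyhedra, but we do not obtain smooth ones, and we make no claim about the smooth stable problem of \cite{V}.

\subsection{Notations and setup}
Vectors are written in boldface lowercase and linear maps in boldface uppercase. An embedding is a homeomorphism onto its image, dimension means covering dimension, and manifolds are second countable. We fix $k,n\ge1$ and put
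$$K=k(n+1).$$
The space of real polynomials in $t$ of degree at most $r$ is $\cP_r$. We write $\cP=\cP_{2K}$, give it the $\ell_1$ norm of the coefficients, and give $\cP^*$ the dual norm. We use the convention $0^0=1$.

A \emph{complex} $\cC$ is a finite vertex set $V$ with a family of $(n+1)$-element subsets, called \emph{facets}, whose union is $V$. An \emph{edge} is a two-element subset of a facet. The realization $|\cC|\subset\R^V$ consists of the nonnegative vectors with sum $1$ whose support lies in a facet. The standard basis of $\R^V$ is $\{\ve_v\}$.

\section{Starting from the basic: the null space property}\label{sec_basic}
A nonnegative measure with $k$ atoms can only be confused with another nonnegative measure if their difference lies in the null space of \eqref{equ_meas}. Neighborliness rules this out. The following standard fact is all that the lower bounds will use.

\begin{proposition}\label{pro_nsp}
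Let $\Phi:X\to\R^N$ be $k$-neighborly.
\begin{enumerate}
\item[(a)] If $\mu\neq0$ is a finitely supported signed measure with $\vA_\Phi\mu=0$, then $\mu$ has more than $k$ negative atoms and more than $k$ positive atoms.
\item[(b)] For any $2k+1$ distinct points $x$, the vectors $(1,\Phi(x))$ are linearly independent.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $\mu(X)=0$, there are atoms of both signs. Suppose the set $P$ of negative atoms has at most $k$ elements, and take $\ell$ as in \eqref{equ_neigh}. Then $\int\ell\circ\Phi\,d\mu>0$, which contradicts $\vA_\Phi\mu=0$. The same applies to $-\mu$. This proves (a), and (b) follows.
\end{proof}

\section{Why $2k(n+1)$?}\label{sec_why}
A point of an $n$-dimensional polyhedron involves $n+1$ vertices, and each vertex costs a double root on the moment curve. This suggests the number \eqref{equ_main}. We first show that it is necessary. The argument is a form of the van Kampen--Flores obstruction for joins, see \cite{G, M}.

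\begin{theorem}\label{thm_lower}
Let $Y$ be the $n$-skeleton of the simplex with $2n+3$ vertices, and let $X$ be the disjoint union of $k$ copies of $Y$ and a point $x_*$. If $\Phi:X\to\R^N$ is $k$-neighborly, then $N\ge 2k(n+1)$.
\end{theorem}
\begin{proof}
We view $Y$ as the set of nonnegative $(n+1)$-sparse vectors in $\R^{2n+3}$ with sum $1$. For a nonnegative $(n+1)$-sparse vector $\vw\neq0$, let $[\vw]$ be the atom of mass $\|\vw\|_1$ at the point $\vw/\|\vw\|_1$ of $Y$. Put $[0]=0$.

Let $H\subset\R^{2n+3}$ be the hyperplane of vectors with sum zero. Given $\vy\in H$, subtract the median of its entries from every entry and call the result $\vz$. The map $\vy\mapsto\vz$ is continuous and odd, and $\vz=0$ only if $\vy=0$. The positive and negative parts $\vz^+,\vz^-$ are $(n+1)$-sparse and have disjoint supports. Hence $\mu_\vy=[\vz^+]-[\vz^-]$ has at most one atom of each sign, and it is nonzero when $\vy\ne0$.

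For $(\vy_1,\dots,\vy_k,s)\in H^k\times\R$, let $\mu$ be the measure that equals $\mu_{\vy_i}$ on the $i$-th copy of $Y$ and has mass $s$ at $x_*$. It has at most $k$ negative atoms if $s\ge0$, and at most $k$ positive atoms if $s\le0$. The map
$$H^k\times\R\to\R^{N+1},\qquad(\vy_1,\dots,\vy_k,s)\mapsto\vA_\Phi\mu$$
is odd, and it is continuous because $\Phi$ is continuous and bounded. By Proposition~\ref{pro_nsp}(a) it vanishes only at the origin. The Borsuk--Ulam theorem gives $N+1\ge\dim(H^k\times\R)=k(2n+2)+1$.
\end{proof}

\section{Admissibility for a complex}\label{sec_adm}
Suppose $\vg:X\to|\cC|$ is continuous and the vertices of $\cC$ are placed on the moment curve of degree $2K$. A nonnegative measure $\mu$ with $k$ atoms gives a nonnegative $K$-sparse vector $\int\vg\,d\mu$, and this vector is recovered from its moments. The measure itself is recovered only modulo the kernel of $\mu\mapsto\int\vg\,d\mu$. This is the distinction between signal and coefficients made in \cite{CWW}. We will remove the ambiguity by refining the complex.

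\begin{definition}[Moves]\label{def_move}
A \emph{move} turns a complex $\cC$ on $V$ into a complex $\cC'$ on $V'=V\cup\{c\}$, and comes with a \emph{dictionary} $\vD:\R^{V'}\to\R^V$ whose last column belongs to $c$. There are two kinds.
\begin{enumerate}
\item \emph{Doubling a vertex $b$.} Keep all facets, and add $(\sigma\setminus\{b\})\cup\{c\}$ for every facet $\sigma\ni b$. Here $\vD=[\vI,\ \ve_b]$.
\item \emph{Splitting an edge $\{a,b\}$.} Replace every facet $\sigma\supset\{a,b\}$ by the two facets $(\sigma\setminus\{a\})\cup\{c\}$ and $(\sigma\setminus\{b\})\cup\{c\}$. Here $\vD=[\vI,\ \frac12(\ve_a+\ve_b)]$.
\end{enumerate}
For $S\subset V'$ we write $\overline S=\bigcup_{v\in S}\supp\vD\ve_v$.
\end{definition}

In both cases $\vD$ maps $|\cC'|$ onto $|\cC|$. A splitting is the subdivision of an edge at its midpoint, so in that case this map is a homeomorphism.

\begin{lemma}\label{lem_facet}
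If $\sigma'$ is a facet of $\cC'$, then $\overline{\sigma'}$ is a facet of $\cC$. Conversely, if $\vy\in|\cC'|$ and $\sigma$ is a facet of $\cC$ containing $\supp\vD\vy$, then $\cC'$ has a facet $\sigma'\supset\supp\vy$ with $\overline{\sigma'}=\sigma$.
\end{lemma}
\begin{proof}
The first statement is immediate. For the second, consider a doubling. If $c\notin\supp\vy$, take $\sigma'=\sigma$. Otherwise $b\in\sigma$ and $b\notin\supp\vy$, and we replace $b$ by $c$.

Now consider a splitting. If $\{a,b\}\not\subset\sigma$, then $c\notin\supp\vy$ and we take $\sigma'=\sigma$. Otherwise we use that no facet of $\cC'$ contains both $a$ and $b$. One of them is therefore outside $\supp\vy$, and we replace it by $c$.
\end{proof}

Applying the dictionary of a splitting can enlarge a support by one. This is the loss of sparsity in \cite[Proposition 4.4]{CWW}. It happens only when the support contains $c$ but neither $a$ nor $b$, so it never happens for a union of facets. We will need this observation with multiplicities.

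\begin{definition}[Loads]\label{def_load}
A \emph{load} on $\cC$ is a vector $\vm=(m_v)_{v\in V}$ of nonnegative integers whose support is a nonempty union of facets and whose \emph{size} $|\vm|=\sum_v m_v$ is at most $K$.
\end{definition}

Given a move and a load $\vm'$ on $\cC'$, we define $\vm=\pi\vm'$ as follows. Entries that are not mentioned are unchanged.

\emph{Type I.} If the move is a doubling, or $m'_c=0$, or $m'_a\ge1$, put $m_b=m'_b+m'_c$.

\emph{Type II.} If the move is a splitting, $m'_c\ge1$ and $m'_a=0$, put $m_a=1$ and $m_b=m'_b+m'_c-1$.

In Type II we have $m'_b\ge1$, because every facet that contains $c$ also contains $a$ or $b$. Hence $m_b\ge m'_b\ge1$. It follows that in both types
\begin{equation}\label{equ_pi}
|\pi\vm'|=|\vm'|,\qquad \supp\pi\vm'=\overline{\supp\vm'}.
\end{equation}
By Lemma~\ref{lem_facet}, $\pi\vm'$ is a load on $\cC$.

To perturb a new column we need directions to move it in. We therefore attach to each vertex a list of functionals, which play the role of the derivatives of the moment curve.

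\begin{definition}[Admissibility]\label{def_adm}
A \emph{system} on $\cC$ is a family of functionals $L_{v,l}\in\cP^*$, where $v\in V$ and $0\le l\le 2K$. The \emph{constraints} of a load $\vm$ are the $2|\vm|$ functionals $L_{v,l}$ with $l<2m_v$. The system is \emph{admissible} if for every load $\vm$,
\begin{enumerate}
\item[(A1)] the constraints of $\vm$ are linearly independent on $\cP_{2|\vm|-1}$;
\item[(A2)] the monic polynomial $f_\vm$ of degree $2|\vm|$ that is annihilated by these constraints satisfies $L_{v,2m_v}f_\vm>0$ for every $v\in V$.
\end{enumerate}
The \emph{sensing matrix} of the system is the map $\vA:\R^V\to\cP^*$ with columns $\vA\ve_v=L_{v,0}$.
\end{definition}

By (A1), the polynomial $f_\vm$ exists and is unique. It is a certificate for the support of $\vm$, since
\begin{equation}\label{equ_cert}
L_{v,0}f_\vm=0\ \text{ if } m_v\ge1,\qquad L_{v,0}f_\vm>0\ \text{ if } m_v=0.
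\end{equation}

\subsection{What systems are admissible?}
\begin{example}\label{exa}
On any complex, choose distinct real numbers $t_v$ and let $L_{v,l}f=f^{(l)}(t_v)$. Then (A1) is Hermite interpolation, and $f_\vm=\prod_v(t-t_v)^{2m_v}$ satisfies (A2).
\end{example}

The columns in this example lie on a curve. The next theorem is the main step of the paper, and it lets them spread out over an $n$-dimensional set. Given a system on $\cC$, a move and $\epsilon>0$, we keep all the old functionals. For $0\le r\le2K$ we put
\begin{equation}\label{equ_double}
L_{c,r}=\sum_{l=0}^{2K}\epsilon^l\,l^r L_{b,l}
\end{equation}
if the move is a doubling, and
\begin{equation}\label{equ_split}
L_{c,r}=\frac12\Big((-2)^rL_{a,0}+\epsilon(-1)^rL_{a,1}+\sum_{l=0}^{2K}\epsilon^l\,l^r L_{b,l}\Big)
\end{equation}
if it is a splitting. The new sensing matrix $\vA'$ satisfies
\begin{equation}\label{equ_AD}
\vA'\to\vA\vD\quad\text{as }\epsilon\to0.
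\end{equation}

\begin{theorem}\label{thm_step}
If the system on $\cC$ is admissible, then the extended system on $\cC'$ is admissible for all sufficiently small $\epsilon>0$. Moreover, $f_{\vm'}\to f_{\pi\vm'}$ as $\epsilon\to0$, for every load $\vm'$ on $\cC'$.
\end{theorem}

The proof is deferred to Section~\ref{sec_proof}. Placing a new vertex by a hierarchy of small displacements is a familiar device for neighborly polytopes, as in Shemer's sewing construction \cite{S}. The point here is that the vertex can be placed next to the midpoint of any edge, and that the step can be repeated indefinitely.

\section{Embedding guarantees with admissibility}\label{sec_emb}
\begin{theorem}\label{thm_main}
Let $X$ be a separable metric space of dimension at most $n$. There are continuous functions $\phi_1,\dots,\phi_{2k(n+1)}$ on $X$ such that, for every $1\le j\le k$, the map $(\phi_1,\dots,\phi_{2j(n+1)})$ is a $j$-neighborly embedding of $X$.
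\end{theorem}

Together with Theorem~\ref{thm_lower}, this proves \eqref{equ_main}. We need the following lemma, which says that the two moves are enough to resolve any compact space. It is a version of Pasynkov's partial product construction \cite{P}, and is proved in Section~\ref{sec_tower}.

\begin{lemma}\label{lem_tower}
Let $X$ be a nonempty compact metric space of dimension at most $n$. There are complexes $\cC_0,\cC_1,\dots$, where $\cC_{i+1}$ arises from $\cC_i$ by a move with dictionary $\vD_i$, and continuous maps $\vg_i:X\to|\cC_i|$, such that
\begin{enumerate}
\item[(T1)] $\vD_i\vg_{i+1}=\vg_i$ for all $i$;
\item[(T2)] for every $\rho>0$ there is an $i$ with the following property: each $p\in X$ has a facet $\sigma_p\supset\supp\vg_i(p)$ of $\cC_i$ that is disjoint from $\supp\vg_i(x)$ whenever $\dist(x,p)\ge\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
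Every separable metric space embeds in a compact metric space of the same dimension \cite[Theorem V 6]{HW}, and the conclusion passes to subspaces. So we may assume that $X$ is compact and nonempty. Take $\cC_i$ and $\vg_i$ from Lemma~\ref{lem_tower}.

\medskip
\noindent\textbf{Part I. The map.} We construct an admissible system on each $\cC_i$, starting with Example~\ref{exa} on $\cC_0$. Let $\vA_i$ be its sensing matrix and put
$$F_i=\vA_i\vg_i:X\to\cP^*.$$
There are finitely many loads on $\cC_i$. So by \eqref{equ_cert} we can fix $\beta_i\in(0,1]$ such that $L_{v,0}f_\vm\ge\beta_i$ whenever $\vm$ is a load on $\cC_i$ and $m_v=0$. Let $\eta_i=2^{-i-2}\min\{\beta_0,\dots,\beta_i\}$.

By (T1), $F_{i+1}-F_i=(\vA_{i+1}-\vA_i\vD_i)\vg_{i+1}$. Hence \eqref{equ_AD} and Theorem~\ref{thm_step} let us choose $\epsilon$ so that the system on $\cC_{i+1}$ is admissible and
\begin{gather}
\|F_{i+1}(x)-F_i(x)\|\le\eta_i,\qquad \|f_{\vm'}-f_{\pi\vm'}\|\le\eta_i,\label{equ_small1}\\
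|F_{i+1}(x)f_{\vm'}-F_i(x)f_{\pi\vm'}|\le\eta_i\label{equ_small2}
\end{gather}
for all $x\in X$ and all loads $\vm'$ on $\cC_{i+1}$. This completes the recursion. Note that
\begin{equation}\label{equ_tail}
\sum_{i'\ge i}\eta_{i'}\le\frac{\beta_i}{2}\le\frac12\qquad\text{for every } i.
\end{equation}

By \eqref{equ_small1}, the $F_i$ converge uniformly to a continuous map $F:X\to\cP^*$, and the polynomials $f_\vm$ of all levels form a bounded set. On the constant polynomial we have $F_0(x)(1)=1$, so $F(x)(1)\ge1/2$. We define
$$\phi_l(x)=\frac{F(x)(t^l)}{F(x)(1)},\qquad 1\le l\le 2K.$$

\medskip
\noindent\textbf{Part II. The certificates.} Fix $j\le k$ and a set $P=\{p_1,\dots,p_j\}$, where repetitions are allowed. Given $\rho>0$, take an index $i_0$ and facets $\sigma_p^{i_0}$, $p\in P$, from (T2). By (T1) and Lemma~\ref{lem_facet} we can continue them to facets $\sigma_p^i$ of $\cC_i$ for all $i\ge i_0$, with
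$$\sigma_p^i\supset\supp\vg_i(p),\qquad\overline{\sigma_p^{i+1}}=\sigma_p^i.$$

Let $\Lambda_i$ be the finite set of loads on $\cC_i$ with size $j(n+1)$ and support $\bigcup_{p\in P}\sigma_p^i$. It is nonempty, since it contains the sum of the indicator vectors of $\sigma^i_{p_1},\dots,\sigma^i_{p_j}$. By \eqref{equ_pi}, $\pi$ maps $\Lambda_{i+1}$ into $\Lambda_i$. K\"onig's lemma gives loads $\vm_i\in\Lambda_i$ with $\pi\vm_{i+1}=\vm_i$ for all $i\ge i_0$. By \eqref{equ_small1}, the $f_{\vm_i}$ converge to a monic polynomial $f^{(\rho)}$ of degree $2j(n+1)$.

By \eqref{equ_cert}, the function
$$F_i(x)f_{\vm_i}=\sum_v\vg_i(x)_v\,L_{v,0}f_{\vm_i}$$
is nonnegative on $X$ and vanishes on $P$. So the same is true of its limit $F(x)f^{(\rho)}$. If $\dist(x,P)\ge\rho$, then $\supp\vg_{i_0}(x)$ is disjoint from $\supp\vm_{i_0}$, and therefore $F_{i_0}(x)f_{\vm_{i_0}}\ge\beta_{i_0}$. Combining this with \eqref{equ_small2} and \eqref{equ_tail}, we get
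$$F(x)f^{(\rho)}\ge\beta_{i_0}/2>0\qquad\text{whenever }\dist(x,P)\ge\rho.$$

Finally, let $f=\sum_{r\ge1}2^{-r}f^{(1/r)}$. The series converges because the $f^{(\rho)}$ are bounded, and $f$ is monic of degree $2j(n+1)$. The function $F(x)f/F(x)(1)$ is affine in $\phi_1(x),\dots,\phi_{2j(n+1)}(x)$. It vanishes on $P$ and is positive elsewhere, which is \eqref{equ_neigh}. Taking $P$ to be a single point shows that $(\phi_1,\dots,\phi_{2j(n+1)})$ is injective. Since $X$ is compact, it is an embedding.
\end{proof}

\begin{remark}\label{rem_lip}
If $X=|\cC_0|$ for a complex $\cC_0$, for instance a simplex, then no dimension theory is needed and $(\phi_1,\dots,\phi_{2K})$ can be made bi-Lipschitz. Use only splittings, with edge lengths tending to zero as in Section~\ref{sec_tower}. Let $\vg_0$ be the identity and let the other $\vg_i$ be the piecewise linear maps determined by (T1). Then (T2) holds as soon as all edges are shorter than $\rho/2$.

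The map $F_0$ is bi-Lipschitz, because any $2n+2$ columns of $\vA_0$ are linearly independent. Each $\vg_{i+1}$ is Lipschitz, so by decreasing $\epsilon$ at every step we can make both the supremum and the Lipschitz constant of $F-F_0$ as small as we like. Since $F_0(x)(1)=1$, the same then holds for $F(x)/F(x)(1)-F_0(x)$, and the claim follows.
\end{remark}

\section{Manifold case}\label{sec_man}
The space in Theorem~\ref{thm_lower} is not a manifold, so one may ask how much is gained by restricting to manifolds. Known obstructions show that in the following cases the leading term does not change.

\begin{theorem}\label{thm_man}
For all $k,n\ge1$ we have $d(k,n)\le\delta(k,n)\le 2k(n+1)$. Moreover,
\begin{enumerate}
\item[(a)] $\delta(k,n)\ge k(2n+1-\alpha(n))$, and so $\delta(k,n)/(2kn)\to1$ as $n\to\infty$, uniformly in $k$;
\item[(b)] if $n$ is a power of $2$, then $d(k,n)\ge 2kn-(n-1)\alpha(k)$, and so $d(k,n)/(2kn)\to1$ as $k,n\to\infty$ along such $n$.
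\end{enumerate}
\end{theorem}
\begin{proof}
The upper bound is Theorem~\ref{thm_main}.

(a) We follow the method of Handel \cite{H}. Cohomology has coefficients mod $2$, and we refer to \cite{MS} for Stiefel--Whitney classes. Let $Z$ be the product of the real projective spaces whose dimensions are the powers of $2$ in the binary expansion of $n$. If $r$ is a power of $2$, the total dual class of $\R P^r$ is $(1+u)^{-r-1}=(1+u)^{r-1}$, where $u$ generates $H^1$. Hence $\bar w_q(Z)\ne0$ for $q=n-\alpha(n)$. Since $q<n$, this class stays nonzero when an open ball is removed from $Z$. The connected sum $M$ of $k$ copies of $Z$ contains disjoint copies $Z_1,\dots,Z_k$ of this punctured manifold, and a point $x_*$ outside them.

Suppose $\Phi:M\to\R^N$ is $k$-neighborly and write $\hat\Phi=(1,\Phi)$. Let $B_i$ be the projectivized tangent bundle of $Z_i$, with tautological line bundle $\lambda_i$ and $u_i=w_1(\lambda_i)$. Integration of $u_i^{n-1+q}$ over the fibre gives $\bar w_q(Z_i)$, so $u_i^{n-1+q}\neq0$.

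Fix a Riemannian metric and a small $\tau>0$. A tangent line at $x\in Z_i$ with unit vectors $\pm\xi$ determines two points $x^\pm=\exp_x(\pm\tau\xi)$. The vector $\hat\Phi(x^+)+\hat\Phi(x^-)$ is even in $\xi$, and $\hat\Phi(x^+)-\hat\Phi(x^-)$ is odd. By Proposition~\ref{pro_nsp}(b), these $2k$ vectors and $\hat\Phi(x_*)$ are linearly independent at every point of $B_1\times\dots\times B_k$. Thus the trivial bundle of rank $N+1$ over this product contains $\R^{k+1}\oplus\lambda_1\oplus\dots\oplus\lambda_k$. The complement has rank $N-2k$ and total class $\prod_i(1+u_i)^{-1}$, which is nonzero in degree $k(n-1+q)$ by the K\"unneth formula. Therefore $N\ge k(n+1+q)$.

(b) Chisholm \cite[Theorem 2]{Ch} proves the following. If $n$ is a power of $2$ and a continuous map $\R^n\to\R^{N'}$ sends any $r$ distinct points to linearly independent vectors, then $N'\ge n(r-\alpha(r))+\alpha(r)$. Every $n$-manifold contains a copy of $\R^n$. So by Proposition~\ref{pro_nsp}(b) we may apply this with $N'=d(k,n)+1$ and $r=2k+1$, for which $\alpha(r)=\alpha(k)+1$.
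\end{proof}

For the remaining $n$, the bounds $k(n+1)\le d(k,n)\le 2k(n+1)$ still determine Perles' function within a factor of two. For fixed $n\ge2$ we do not know the coefficient of $k$. In the plane, for example, Theorem~\ref{thm_man} gives $4k-\alpha(k)\le d(k,2)\le 6k$.

\section{Some proofs}
\subsection{Proof of Lemma \ref{lem_tower}}\label{sec_tower}
A continuous map is \emph{light} if all its fibres are totally disconnected. By a theorem of Hurewicz \cite{Hu}, every compact metric space of dimension at most $n$ has a light map into the $n$-cube, and hence into the $n$-simplex. Let $\cC_0$ consist of one facet and let $\vg_0$ be such a map. Any map that satisfies (T1) over a light map is again light, since its fibres are contained in fibres of that map.

We proceed in rounds. A round starts from a light map $\vg:X\to|\cC|$ and a number $\rho>0$. It makes finitely many moves, at least one, and ends with the property in (T2). Running the rounds with $\rho=1,\frac12,\frac13,\dots$ proves the lemma.

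\medskip
\noindent\textbf{Step 1. Small sets have fragmented preimages.} A fibre $\vg^{-1}(\vy)$ is compact and totally disconnected, so it is a finite disjoint union of compact sets of diameter less than $\rho$. Enlarge them to disjoint open sets of diameter less than $\rho$. Since $X$ is compact, these sets cover the preimage of a neighborhood of $\vy$. Let $\theta$ be a Lebesgue number for the resulting cover of $|\cC|$, in the Euclidean metric. Then the preimage of any set of diameter less than $\theta$ is covered by finitely many disjoint open sets of diameter less than $\rho$.

\medskip
\noindent\textbf{Step 2. Splitting.} We identify the complexes obtained by splitting with subdivisions of $|\cC|$. This lifts $\vg$ in accordance with (T1). Split a longest edge $\{a,b\}$, of length $R$. The new edges are its two halves and the medians $\{v,c\}$, and
$$|v-c|^2=\tfrac12|v-a|^2+\tfrac12|v-b|^2-\tfrac14R^2\le\tfrac34R^2.$$
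If we keep splitting longest edges, no edge longer than $\frac{\sqrt3}{2}R$ is ever created, and one such edge is destroyed at each step while any remain. So after finitely many splittings all edges are shorter than $\theta/2$.

We keep the name $\vg$ for the lifted map, and call the vertices of the present complex \emph{original}. For a vertex $v$ let $U_v=\{x:\vg(x)_v>0\}$. For an original vertex $b$, the open set $U_b$ is the preimage of the open star of $b$, which has diameter less than $\theta$. By Step 1, $U_b$ is a finite disjoint union of open pieces of diameter less than $\rho$.

\medskip
\noindent\textbf{Step 3. Doubling.} For each original vertex $b$ and each nonempty piece $W$ of $U_b$ in turn, double $b$ and hand $W$ over to the new copy $c$. That is, put
$$\vg'(x)_c=\vg(x)_b\,1_W(x),\qquad \vg'(x)_b=\vg(x)_b\,1_{X\setminus W}(x),$$
and leave the other entries unchanged. Then $\vg'$ maps into $|\cC'|$ and $\vD\vg'=\vg$. It is continuous on $U_b$ because $W$ and $U_b\setminus W$ are open. It is continuous at all other points because $\vg(x)_b$ vanishes there.

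At the end, $U_v$ is empty for every original vertex and has diameter less than $\rho$ for every copy. By induction on the doublings, the facets are exactly the sets obtained from a facet of Step 2 by replacing some of its vertices by copies of them. Given $p\in X$, take a facet containing $\supp\vg(p)$, and replace each copy in it that lies outside $\supp\vg(p)$ by its original. In the resulting facet $\sigma_p$, every vertex $v$ has $p\in U_v$ or $U_v=\emptyset$. Hence $\sigma_p$ can meet $\supp\vg(x)$ only if $\dist(x,p)<\rho$. \qed

\subsection{Proof of Theorem \ref{thm_step}}\label{sec_proof}
We use the following standard identities for divided differences.

\begin{lemma}\label{lem_vdm}
Let $q\ge2$ be even, $\omega_0<\dots<\omega_q$, and $\gamma>0$. The equations
$$y_q=\gamma,\qquad\sum_{i=0}^q\omega_i^r\,y_i=0\quad(0\le r<q)$$
have a unique solution. It satisfies $(-1)^iy_i>0$ for all $i$, and $\sum_{i=0}^q\omega_i^q\,y_i>0$.
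\end{lemma}
\begin{proof}
Uniqueness holds because the Vandermonde matrix is invertible. Put $z_i=\prod_{i'\ne i}(\omega_i-\omega_{i'})^{-1}$, which has sign $(-1)^{q-i}=(-1)^i$. Comparing the coefficients of $t^q$ in the Lagrange interpolation formula for $t^r$, we see that $\sum_i\omega_i^rz_i$ is $0$ for $r<q$ and $1$ for $r=q$. So $y_i=\gamma z_i/z_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_step}]
There are finitely many loads on $\cC'$, so it suffices to treat one load $\vm'$. Put
$$\vm=\pi\vm',\qquad e=2m_b,\qquad \gamma=L_{b,e}f_\vm>0.$$
The constants in $O(\cdot)$ below depend only on the system on $\cC$.

\medskip
\noindent\textbf{Case 1: $m'_c=0$.} The two loads have the same constraints. So (A1) holds, $f_{\vm'}=f_\vm$, and (A2) holds at all old vertices. It remains to check that $L_{c,0}f_\vm>0$. For small $\epsilon$,
$$\sum_l\epsilon^lL_{b,l}f_\vm=\epsilon^e(\gamma+O(\epsilon))>0.$$
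For a splitting there is the additional term $L_{a,0}f_\vm+\epsilon L_{a,1}f_\vm$. It is zero if $m_a\ge1$, and it is positive for small $\epsilon$ if $m_a=0$.

\medskip
\noindent\textbf{Case 2: $m'_c\ge1$.} Put $q=2m'_c$, and note that $e\ge2$. We write \eqref{equ_double} and \eqref{equ_split} in the common form
\begin{equation}\label{equ_common}
L_{c,r}=\kappa\sum_{(v,l)\in I}\epsilon^{l}\,\omega(v,l)^r\,L_{v,l}.
\end{equation}
Here $\kappa$ is $1$ or $\frac12$. The set $I$ consists of all the pairs $(b,l)$, together with $(a,0)$ and $(a,1)$ for a splitting. The nodes are
$$\omega(a,0)=-2,\qquad\omega(a,1)=-1,\qquad\omega(b,l)=l.$$

We have $m'_v\le m_v$ for every old vertex $v$. So the constraints of $\vm'$ at the old vertices are also constraints of $\vm$, and we call them \emph{retained}. The other constraints of $\vm$ are indexed by
$$J=\begin{cases}\{(b,l):2m'_b\le l<e\}&\text{in Type I},\\[2pt]
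\{(a,0),(a,1)\}\cup\{(b,l):2m'_b\le l<e\}&\text{in Type II}.\end{cases}$$
In both types $|J|=q$, and $l<e$ for every $(v,l)\in J$. Every index in $I$ is retained, or lies in $J$, or is of the form $(b,l)$ with $l\ge e$. For $(a,0)$ and $(a,1)$ in a splitting of Type I, this holds because $m'_a\ge1$.

List $J\cup\{(b,e)\}$ as $(v_0,l_0),\dots,(v_q,l_q)$, in increasing order of the nodes $\omega_i=\omega(v_i,l_i)$. Then $(v_q,l_q)=(b,e)$.

By (A1) for $\vm$, the space $\cP_{2|\vm|-1}$ has a basis dual to the constraints of $\vm$. For $i<q$, let $h_i$ be the element of this basis that belongs to $L_{v_i,l_i}$. The polynomials in $\cP_{2|\vm|}$ annihilated by the retained constraints are exactly those of the form
\begin{equation}\label{equ_f}
f=s f_\vm+\sum_{i<q}\epsilon^{e-l_i}\,y_i\,h_i,\qquad s\in\R,\quad \vy\in\R^q,
\end{equation}
and $s$ is the coefficient of $t^{2|\vm|}$ in $f$. Since $e-l_i\ge1$ for $i<q$, such an $f$ satisfies
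\begin{align}
\epsilon^{l_i}L_{v_i,l_i}f&=\epsilon^e y_i&&(i<q),\label{equ_val}\\
\epsilon^eL_{b,e}f&=\epsilon^e\big(s\gamma+O(\epsilon\|\vy\|_1)\big),\label{equ_val2}\\
\epsilon^lL_{b,l}f&=O\big(\epsilon^{e+1}(|s|+\|\vy\|_1)\big)&&(l>e).\notag
\end{align}
Substituting into \eqref{equ_common}, we obtain for $0\le r\le q$
\begin{equation}\label{equ_key}
\frac{L_{c,r}f}{\kappa\epsilon^e}=\sum_{i<q}\omega_i^r\,y_i+\omega_q^r\,s\gamma+O\big(\epsilon(|s|+\|\vy\|_1)\big),
\end{equation}
where the error term is linear in $(s,\vy)$.

The remaining constraints of $\vm'$ are $L_{c,r}f=0$ for $r<q$. By \eqref{equ_key} they form a $q\times q$ linear system for $\vy$, whose matrix tends to an invertible Vandermonde matrix as $\epsilon\to0$. Let $\epsilon$ be small. For $s=0$ the only solution is $\vy=0$. Since $|\vm'|=|\vm|$, this is (A1) for $\vm'$.

For $s=1$ the unique solution gives $f=f_{\vm'}$. As $\epsilon\to0$, the vector $(y_0,\dots,y_{q-1},\gamma)$ tends to the solution in Lemma~\ref{lem_vdm}. In particular $\vy$ stays bounded, so \eqref{equ_f} shows that $f_{\vm'}\to f_\vm$. By Lemma~\ref{lem_vdm}, \eqref{equ_val} and \eqref{equ_val2}, we also have for small $\epsilon$
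\begin{equation}\label{equ_sign}
L_{v_i,l_i}f_{\vm'}>0\qquad\text{for every even } i\le q.
\end{equation}

It remains to verify (A2) at each vertex.
\begin{itemize}
\item At $c$, equation \eqref{equ_key} with $r=q$ and Lemma~\ref{lem_vdm} give $L_{c,q}f_{\vm'}>0$.
\item At $b$, the index $(b,2m'_b)$ is $(v_0,l_0)$ in Type I and $(v_2,l_2)$ in Type II, so \eqref{equ_sign} applies.
\item At $a$ in Type II, the index $(a,2m'_a)=(a,0)$ is $(v_0,l_0)$, so \eqref{equ_sign} applies again.
\item Every other vertex $v$ has $m'_v=m_v$, and hence $L_{v,2m'_v}f_{\vm'}\to L_{v,2m_v}f_\vm>0$.
\end{itemize}
So the extended system is admissible for all small $\epsilon$.
\end{proof}

\end{document}
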